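\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[colorlinks]{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corollary}[lemma]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{notation}[lemma]{Notation}
\newtheorem{remark}[lemma]{Remark}
\numberwithin{equation}{section}

\newcommand\bG{{\mathbb G}}
\newcommand\bH{{\mathbb H}}
\newcommand\cO{{\mathcal O}}
\newcommand\ad{\mathrm{ad}}
\newcommand\can{\mathrm{can}}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\const}{const}
\newcommand\step[1]{\medskip\noindent{\bf #1}}

\title{Normal quantum subgroups and relative centers\\ via Casimir elements and gradings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

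\begin{abstract}
We give short, elementary proofs of three theorems of Chirvasitu on a linearly reductive quantum group $\bG$: (a) a normal quantum subgroup is linearly reductive if its squared antipode preserves simple subcoalgebras; (b) restrictions of irreducible representations to a linearly reductive normal subgroup are either disjoint or have the same constituents; and (c) the relative chain group of $\bH\le\bG$ is dual to $Z(\bG)\cap\bH$. The tools are, respectively, a Casimir element, an evaluation map and a grading. No faithful flatness, relative Hopf modules or isomorphism theorems for quantum groups are needed, and the proof of (c) also covers non-reductive $\bH$.
\end{abstract}

\section*{Introduction}

A quantum group $\bG$ is here the formal dual of a Hopf algebra $\cO(\bG)$, and a quantum subgroup $\bH\le\bG$ is a Hopf algebra surjection $\cO(\bG)\to\cO(\bH)$. One calls $\bG$ {\it linearly reductive} if $\cO(\bG)$ is cosemisimple. Following \cite[\S 1.5]{pw}, the subgroup is {\it left-} or {\it right-normal} if the kernel of the surjection is stable under the corresponding adjoint coaction, and {\it normal} if it is both.

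Chirvasitu's paper \cite{chi} has three headline results, and we reprove all of them in full. The first, \cite[Theorem 2.2]{chi}, is Theorem \ref{th:red} below.

\begin{theorem}\label{th:a}
Let $\bH$ be a left- or right-normal quantum subgroup of a linearly reductive quantum group. If $S^2$ preserves each simple subcoalgebra of $\cO(\bH)$, then $\bH$ is linearly reductive and normal.
\end{theorem}

The proof in \cite{chi} forms the Hopf subalgebra $\cO(\bG/\bH)$ using the extension theory of \cite{ad}. It then invokes the cosemisimplicity of the associated quotient, a theorem from the work \cite{chi-ff} on faithful flatness, to reduce to trivial $\bG/\bH$. A case analysis finishes the argument.

We instead write down a central functional on $\cO(\bH)$ that kills the trivial representation and no other irreducible one. It splits off the constants from $\cO(\bH)$, and this gives the Haar integral. The strategy is that of Casimir and van der Waerden's proof of Weyl's complete reducibility theorem \cite{cw}. The idea of extracting adjoint-invariant vectors from the hypothesis on $S^2$ is taken from the last step of the proof in \cite{chi}.

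The second result, \cite[Theorem 0.2]{chi}, is a quantum version of Clifford's theorem \cite{clif}. Write $\widehat\bG$ for the set of isomorphism classes of irreducible $\bG$-representations.

\begin{theorem}\label{th:b}
Let $\bH\le\bG$ be a normal embedding of linearly reductive quantum groups. For $V\in\widehat\bG$ and $W\in\widehat\bH$ write $V\sim W$ if $\hom_\bH(V,W)\ne0$, or equivalently $\hom_\bG(V,\Ind_\bH^\bG W)\neq 0$.
\begin{enumerate}[(a)]
\item The sets $\{V\mid V\sim W\}$, $W\in\widehat\bH$, are the classes of the equivalence relation ``having the same constituents over $\bH$'' on $\widehat\bG$.
\item The sets $\{W\mid V\sim W\}$, $V\in\widehat\bG$, are finite and partition $\widehat\bH$.
\end{enumerate}
\end{theorem}

In \cite{chi} this rests on faithful flatness and on Takeuchi's equivalence for relative Hopf modules \cite{tak}. We observe that the evaluation-map argument familiar for ordinary groups applies unchanged.

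The third result concerns centers. M\"uger \cite{mug} recovered the center of a compact group from its fusion rules, and \cite[Proposition 2.9]{chi-coc} does so for linearly reductive quantum groups. The relative version is as follows.

\begin{theorem}\label{th:c}
Let $\bH$ be a quantum subgroup of a linearly reductive $\bG$. Let $C(\bG,\bH)$ be the group with generators $g_V$, $V\in\widehat\bG$, and relations $g_U=g_Vg_W$ whenever $U$ and $V\otimes W$ share a composition factor over $\bH$. Sending $g_V$ to the character by which $Z(\bG)\cap\bH$ acts on $V$ gives an isomorphism
\[
C(\bG,\bH)\cong\widehat{Z(\bG)\cap\bH}.
\]
\end{theorem}

For linearly reductive $\bH$ this is \cite[Theorem 4.5]{chi}. It is deduced there from the case $\bH=\bG$, the second isomorphism theorem of \cite{chk} and an induction of representations. We construct the inverse directly. The passage from gradings to central subgroups that we use is that of \cite[\S 2]{chi-coc}; the added point is that the grading by $C(\bG,\bH)$ descends to $\cO(\bH)$.

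The proofs in \cite{chi} are the only earlier ones of which we are aware. None of its results is used below.

\section{Preliminaries}\label{se:prel}

The ground field $k$ is algebraically closed, of any characteristic. For background see \cite{mont,dnr}.

\begin{notation}
We keep to the following conventions.
\begin{itemize}
\item Coproducts and coactions are written $x\mapsto x_1\otimes x_2$ and $v\mapsto v_0\otimes v_1$. The counit is $\varepsilon$ and the antipode is $S$.
\item A {\it $\bG$-representation} is a right $\cO(\bG)$-comodule. It is the union of its finite-dimensional subrepresentations. Unless another coaction is indicated, $\cO(\bG)$ is a representation via its coproduct.
\item For $\bH\le\bG$ the defining surjection is always $\pi:\cO(\bG)\to\cO(\bH)$. Restriction of representations along $\pi$ is left implicit.
\item The space of $\bH$-invariant vectors in a representation $X$ is $X^\bH$.
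\item If $X$ is finite-dimensional, $\const(X)\subseteq\widehat\bH$ is its set of composition factors over $\bH$.
\end{itemize}
\end{notation}

Let $V$ be a simple comodule, with coaction $v_j\mapsto\sum_i v_i\otimes u_{ij}$ in some basis. The $u_{ij}$ are linearly independent and span a matrix coalgebra $C_V$. Every $C_V$-comodule, including $C_V$ itself, is a direct sum of copies of $V$. As $V$ ranges over $\widehat\bG$, the $C_V$ are the simple subcoalgebras of $\cO(\bG)$ and their sum is direct. That sum is all of $\cO(\bG)$ exactly when $\bG$ is linearly reductive, that is, when every representation is semisimple.

We use two textbook results on a Hopf algebra $B$.
\begin{itemize}
\item {\it Maschke's theorem} \cite[Theorem 2.4.6]{mont}: $B$ is cosemisimple if and only if there is a comodule map $\lambda:B\to k$ with $\lambda(1)=1$.
\item If $B$ is cosemisimple, its antipode is bijective \cite[Corollary 5.4.6]{dnr}.
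\end{itemize}

\subsection{Duality and induction}

A finite-dimensional representation $V$ has a dual $V^*$ for which evaluation $V^*\otimes V\to k$ and coevaluation $k\to V\otimes V^*$ are morphisms. For any representations $X$ and $Y$ we therefore have
\begin{equation}\label{eq:dual}
\hom_\bG(V,Y)\cong(Y\otimes V^*)^\bG,\qquad
\hom_\bG(X,V\otimes Y)\cong\hom_\bG(V^*\otimes X,Y).
\end{equation}
Restriction to $\bH\le\bG$ has a right adjoint $\Ind_\bH^\bG$, the cotensor product with $\cO(\bG)$ over $\cO(\bH)$. In particular
\[
\Ind_\bH^\bG k=\{x\in\cO(\bG)\mid \pi(x_1)\otimes x_2=1\otimes x\}.
\]

\section{Reductivity of normal subgroups}\label{se:norm}

\begin{definition}
Let $\bH\le\bG$ and $I=\ker\pi$, and put
\[
\ad_r(x)=x_2\otimes S(x_1)x_3,\qquad \ad_l(x)=x_1S(x_3)\otimes x_2 .
\]
The subgroup is {\it right-normal} if $\ad_r(I)\subseteq I\otimes\cO(\bG)$, {\it left-normal} if $\ad_l(I)\subseteq\cO(\bG)\otimes I$, and {\it normal} if both hold.
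\end{definition}

For right-normal $\bH$, the coaction
\[
\delta:\pi(x)\mapsto\pi(x_2)\otimes S(x_1)x_3
\]
makes $\cO(\bH)$ a $\bG$-representation, which we denote by $\cO(\bH)_\ad$. Its restriction to $\bH$ is the adjoint coaction $\ad_r$ of $\cO(\bH)$.

\begin{theorem}\label{th:red}
Let $\bG$ be linearly reductive and $\bH\le\bG$ left- or right-normal. Suppose that $S^2(C_W)\subseteq C_W$ for all $W\in\widehat\bH$. Then $\bH$ is linearly reductive and normal.
\end{theorem}

Two short computations precede the proof. The first is a well-known property of normal subgroups; compare the notion of a normal tensor functor in \cite{bn}.

\begin{lemma}\label{le:inv}
If $\bH\le\bG$ is right-normal and $X$ is a $\bG$-representation, then $X^\bH$ is a $\bG$-subrepresentation.
\end{lemma}
\begin{proof}
Let $v\in X^\bH$, so that $v_0\otimes\pi(v_1)=v\otimes1$. Applying $\id\otimes\delta$ gives
\[
v_0\otimes\pi(v_2)\otimes S(v_1)v_3=v\otimes1\otimes1 .
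\]
Now apply $w\otimes b\otimes x\mapsto w_0\otimes b\otimes w_1x$. The result is $v_0\otimes\pi(v_1)\otimes v_2=v_0\otimes1\otimes v_1$, which says that $v_0\otimes v_1\in X^\bH\otimes\cO(\bG)$.
\end{proof}

The second produces the usual quantum character. It is the coevaluation vector of \cite[proof of Theorem 2.2, Step 4]{chi}, written in coordinates.

\begin{lemma}\label{le:char}
If $W\in\widehat\bH$ and $S^2(C_W)\subseteq C_W$, there is a non-zero $\tau_W\in C_W$ with $\ad_r(\tau_W)=\tau_W\otimes1$.
\end{lemma}
\begin{proof}
Let $u=(u_{ij})$ be a coefficient matrix of $W$. The matrix $S^2(u)=(S^2u_{ij})$ defines a $C_W$-comodule of the same dimension as $W$, which is therefore isomorphic to $W$. Thus $ua=aS^2(u)$ for an invertible scalar matrix $a$. Put $\tau_W=\sum a_{ji}u_{ij}\ne0$. Summing over all indices,
\[
\ad_r(\tau_W)=\sum u_{pq}\otimes S(u_{ip})u_{qj}a_{ji}
=\sum u_{pq}\otimes a_{qm}S(u_{ip})S^2(u_{mi})
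=\tau_W\otimes1,
\]
because $\sum_iS(u_{ip})S^2(u_{mi})=S\big(\sum_iS(u_{mi})u_{ip}\big)=\delta_{mp}1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:red}]
Reversing both the products and the coproducts interchanges left- and right-normality. It leaves antipodes, subcoalgebras and cosemisimplicity unchanged. We may thus assume that $\bH$ is right-normal.

\step{Step 1: a Casimir element.}
By Lemma \ref{le:inv} and the linear reductivity of $\bG$, there is a decomposition of $\bG$-representations
\[
\cO(\bH)_\ad=\big(\cO(\bH)_\ad\big)^\bH\oplus Y .
\]
The first summand contains $1$ and the $\tau_W$ for non-trivial $W\in\widehat\bH$. These elements lie in distinct simple subcoalgebras, so they are linearly independent. Choose a linear functional $z$ on $\cO(\bH)$ with
\[
z(Y)=0,\qquad z(1)=0,\qquad z(\tau_W)=1\ \text{ for all non-trivial }W\in\widehat\bH .
\]
Since $z$ factors through the projection onto the first summand, it is an $\bH$-morphism $\cO(\bH)_\ad\to k$. In other words $z(b_2)S(b_1)b_3=z(b)1$ for all $b\in\cO(\bH)$, whence
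\[
b_1z(b_2)=b_1z(b_3)S(b_2)b_4=z(b_1)b_2 .
\]
This identity says that on every $\bH$-representation $X$ the operator
\[
z_X:v\mapsto v_0\,z(v_1)
\]
is an $\bH$-endomorphism. These operators commute with all $\bH$-morphisms. They kill invariant vectors, because $z(1)=0$. For non-trivial $W\in\widehat\bH$ the matrix $(z(u_{ij}))$ of $z_W$ is non-zero, because $z(\tau_W)=1$.

\step{Step 2: if a finite-dimensional $\bH$-representation $F$ has $F^\bH=0$, so do its quotients.}
All simple subrepresentations of $F$ are non-trivial, so the subrepresentation $\ker z_F$ contains none of them. Hence $z_F$ is bijective. On a quotient $Q$ of $F$ the operator $z_Q$ is then surjective, and so injective. As it kills $Q^\bH$, we have $Q^\bH=0$.

\step{Step 3: the integral.}
Use Lemma \ref{le:inv} and the linear reductivity of $\bG$ again, this time to decompose the regular representation:
\[
\cO(\bG)=\cO(\bG)^\bH\oplus X,\qquad X^\bH=0 .
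\]
The surjection $\pi$ is an $\bH$-morphism, and it maps the first summand onto $\cO(\bH)^\bH=k1$. Step 2, applied to the finite-dimensional subrepresentations of $X$, shows that $1\notin\pi(X)$. Therefore
\[
\cO(\bH)=k1\oplus\pi(X)
\]
as $\bH$-representations. The projection onto $k1$ is a functional $\lambda$ as in Maschke's theorem, so $\bH$ is linearly reductive.

\step{Step 4: left-normality.}
Both antipodes are now known to be bijective, so $S(I)=I$. For $x\in I$, right-normality gives
\[
\ad_l(Sx)=S\big(S(x_1)x_3\big)\otimes S(x_2)\in\cO(\bG)\otimes I.\qedhere
\]
\end{proof}

\begin{remark}
The hypothesis on $S^2$ enters only through Lemma \ref{le:char}, and it is automatic when $\cO(\bG)$ is involutory. Whether it can be dropped in general is left open in \cite[Remark 2.3]{chi}, and we do not settle that question.
\end{remark}

\section{The Clifford correspondence}\label{se:cliff}

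Let $\bH\le\bG$ be a right-normal embedding of linearly reductive quantum groups, and put $A=\Ind_\bH^\bG k$. The next statement is \cite[Theorem 3.4]{chi}.

\begin{theorem}\label{th:cliff}
For $V,V'\in\widehat\bG$ the following are equivalent:
\begin{enumerate}[(1)]
\item $\hom_\bH(V,V')\ne0$;
\item $\const(V)=\const(V')$;
\item $V$ embeds in $V'\otimes A$ as a $\bG$-representation.
\end{enumerate}
\end{theorem}
\begin{proof}
Since $\bH$ is linearly reductive, (1) means that $\const(V)$ and $\const(V')$ intersect. So (1) is symmetric in $V$ and $V'$, and it follows from (2).

\step{$(1)\Rightarrow(2)$.}
By Lemma \ref{le:inv}, the space $X=\hom_\bH(V,V')=(V'\otimes V^*)^\bH$ is a $\bG$-subrepresentation of $V'\otimes V^*$. Evaluation $X\otimes V\to V'$ is a non-zero $\bG$-morphism, and is thus onto. Over $\bH$ its domain is a sum of copies of $V$. Hence $\const(V')\subseteq\const(V)$, and symmetry gives equality.

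\step{$(1)\Leftrightarrow(3)$.}
The representation $V$ is simple, and by \eqref{eq:dual} and adjunction
\[
\hom_\bG(V,V'\otimes A)\cong\hom_\bG(V'^*\otimes V,A)\cong\hom_\bH(V'^*\otimes V,k)\cong\hom_\bH(V,V').\qedhere
\]
\end{proof}

\begin{corollary}\label{co:part}
The finite sets $\const(V)$, $V\in\widehat\bG$, partition $\widehat\bH$.
\end{corollary}
\begin{proof}
Any two are equal or disjoint by Theorem \ref{th:cliff}. They cover $\widehat\bH$, because each $W\in\widehat\bH$ embeds in $\cO(\bH)$, which is a quotient of a sum of simple $\bG$-representations.
\end{proof}

Since $V\sim W$ means $W\in\const(V)$, the corollary gives both parts of Theorem \ref{th:b}.

\begin{remark}
Section 3 of \cite{chi} is phrased for exact sequences $k\to A\to\cO(\bG)\to\cO(\bH)\to k$ of cosemisimple Hopf algebras. These are covered by the above. Exactness says that $A=\Ind_\bH^\bG k$ is a Hopf subalgebra and that $I=\cO(\bG)A^-$, where $A^-=\ker\varepsilon|_A$. All three antipodes are bijective, so $I=S(I)=A^-\cO(\bG)$. For $a\in A^-$ and $x\in\cO(\bG)$ we have
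\[
(\pi\otimes\id)\,\ad_r(ax)=\varepsilon(a_2)\pi(x_2)\otimes S(x_1)S(a_1)a_3x_3=\varepsilon(a)\,\pi(x_2)\otimes S(x_1)x_3=0 ,
\]
so $\bH$ is right-normal.
\end{remark}

\section{Chain groups and relative centers}\label{se:rel}

In this section $\bG$ is linearly reductive and $\bH\le\bG$ is arbitrary.

\begin{definition}
The {\it relative chain group} $\Gamma=C(\bG,\bH)$ has generators $g_V$, $V\in\widehat\bG$, and a relation $g_U=g_Vg_W$ whenever $\const(U)\cap\const(V\otimes W)\ne\emptyset$.
\end{definition}

For linearly reductive $\bH$ the condition reads $\hom_\bH(U,V\otimes W)\ne0$, as in \cite[Definition 4.1]{chi}. Taking $U=V=W=k$ shows that $g_k=1$. Taking only $W=k$ then shows that
\begin{equation}\label{eq:disj}
g_U\ne g_V\ \Longrightarrow\ \const(U)\cap\const(V)=\emptyset .
\end{equation}

\begin{definition}
A Hopf algebra morphism $p$ out of $\cO(\bG)$ is {\it central} if $p(x_1)\otimes x_2=p(x_2)\otimes x_1$ for all $x$. The {\it center} $Z(\bG)$ is dual to the largest central quotient of $\cO(\bG)$. The {\it relative center} $Z=Z(\bG)\cap\bH$ is dual to the pushout of $\cO(Z(\bG))\leftarrow\cO(\bG)\to\cO(\bH)$.
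\end{definition}

These are the definitions used in \cite{chi}, following \cite{chi-coc,chk}. They say that $p:\cO(\bG)\to\cO(Z)$ is a central surjection factoring through $\pi$, and that every other such surjection factors through $p$.

We recall how central characters arise (cf.\ \cite[\S 2]{chi-coc}). Let $V\in\widehat\bG$. By centrality, $v\mapsto v_0f(p(v_1))$ is a $\bG$-endomorphism of $V$ for each functional $f$ on $\cO(Z)$. It is scalar by Schur's lemma. So there is a grouplike element $\gamma_V\in\cO(Z)$ with
\begin{equation}\label{eq:gamma}
p(x)=\varepsilon(x)\gamma_V,\qquad x\in C_V .
\end{equation}
On a common $\bH$-composition factor of $U$ and $V\otimes W$, the subgroup $Z\le\bH$ acts both by $\gamma_U$ and by $\gamma_V\gamma_W$. The $\gamma_V$ therefore satisfy the relations of $\Gamma$, and $g_V\mapsto\gamma_V$ defines a Hopf algebra morphism
\[
\can:k\Gamma\to\cO(Z).
\]

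\begin{theorem}\label{th:can}
The morphism $\can$ is an isomorphism. In particular $Z$ is linearly reductive, and $g_V\mapsto\gamma_V$ is a group isomorphism $C(\bG,\bH)\cong\widehat Z$.
\end{theorem}
\begin{proof}
Using $\cO(\bG)=\bigoplus_VC_V$, define
\[
q:\cO(\bG)\to k\Gamma,\qquad q(x)=\varepsilon(x)g_V\quad\text{for }x\in C_V .
\]
This is a unital coalgebra map. It is multiplicative, since $C_VC_W$ lies in the sum of the $C_U$ for simple summands $U\le V\otimes W$, and all such $U$ have $g_U=g_Vg_W$. So $q$ is a Hopf algebra morphism. It is onto, because its image is a Hopf subalgebra containing every $g_V$. It is central, because $q(x_1)\otimes x_2=g_V\otimes x=q(x_2)\otimes x_1$ for $x\in C_V$.

To see that $q$ factors through $\pi$, consider the $\bH$-subrepresentations
\[
D_g=\sum_{g_V=g}\pi(C_V)\subseteq\cO(\bH),\qquad g\in\Gamma,
\]
which span $\cO(\bH)$. Each $\pi(C_V)$ is a quotient of a sum of copies of $V$. By \eqref{eq:disj}, then, $D_g$ and $\sum_{h\ne g}D_h$ have no simple subquotient in common, so they intersect trivially. Thus $\cO(\bH)=\bigoplus_gD_g$, and the map given on $D_g$ by $b\mapsto\varepsilon(b)g$ is the required factorization.

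By the definition of $Z$ we now have $q=r\circ p$ for some $r:\cO(Z)\to k\Gamma$. On the other hand $p=\can\circ q$ by \eqref{eq:gamma}. Since $p$ and $q$ are surjective, $r$ and $\can$ are mutually inverse. The last assertion follows, since the simple comodules of $k\Gamma$ are the one-dimensional ones indexed by $\Gamma$.
\end{proof}

This proves Theorem \ref{th:c}.

\end{document}
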